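# The centered maximal operator removes the Cantor part and is continuous on BV

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ have bounded variation on $\mathbb R^d$. We show that at almost every point with respect to the Cantor part of $Df$, the centered averages of $f$ exceed the value of $f$ at arbitrarily small scales. Consequently the derivative of the maximal function has no Cantor part, which answers a question of Lahti and Weigt. We then prove that for maximal operators over balls or cubes, centered or not, boundedness in variation implies norm continuity on BV. Combined with known bounds, this gives BV continuity in every dimension for the centered Hardy–Littlewood operator and for the uncentered cube operator.

## 1. Introduction

Fix a norm $\|\cdot\|$ on $\mathbb R^d$, $d\ge1$, with open balls $B(z,r)$, and put $K=B(0,1)$. The Euclidean norm gives round balls and the $\ell^\infty$ norm gives cubes. Call $B(z,r)$ *admissible for $x$* if $z=x$ (centered case), or if $\|x-z\|\le r$ (uncentered case). Writing $\langle f\rangle_B$ for the average over $B$, set
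$$Nf(x)=\sup_{B\text{ admissible for }x}\langle f\rangle_B,\qquad Mf=N|f|.$$
Subscripts such as $M_{\le\rho}$ and $M_{\ge\rho}$ restrict the radius.

Let $q=d/(d-1)\in(1,\infty]$ and $\operatorname{var}f=|Df|(\mathbb R^d)$, and define
$$X=\{f\in L^q(\mathbb R^d):\operatorname{var}f<\infty\},\qquad \|f\|_X=\|f\|_q+\operatorname{var}f .$$
Both $W^{1,1}$ and $BV\cap L^1$ embed continuously in $X$. For $d=1$, $X$ consists of all functions of bounded variation. We write $Df=\nabla f\,dx+D^cf+D^Jf$ for the decomposition into absolutely continuous, Cantor and jump parts, and $\tilde f$ for the approximate limit.

### Previous results

**Boundedness.** The problem of Hajłasz and Onninen [HO], in its BV form, asks whether
$$\operatorname{var}Mf\le C_0\operatorname{var}f\qquad\text{for all }f\in X.\tag{B}$$
This is known in the following cases.

- For $d=1$: Aldaz and Pérez Lázaro [AP] (uncentered) and Kurka [Ku] (centered).
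- For uncentered cubes in every dimension: Weigt [W, Theorem 1.1].
- For centered Euclidean balls and $d\ge2$: the recent preprint of Long [Lo, Theorem 1.1], which extends a planar proof due to OpenAI.

**The Cantor part.** González-Riquelme and Kosz [GK2] proved that the centered maximal function of the Cantor function is absolutely continuous. Lahti and Weigt [LW] proved that $Mf>\tilde f$ at $|D^cf|$-almost every point where $f$ has a *non-concave blow-up*. They deduced $D^cMf=0$ when almost all Cantor points are of this kind and $Mf\in BV_{\rm loc}$. Some singular functions have only linear blow-ups almost everywhere, and the general case was left open in [LW], even for $d=1$. Long [Lo, Corollary 1.2] showed, for $f\ge 0$, that $D^cMf$ is the restriction of $D^cf$ to the contact set $\{Mf=\tilde f\}$, and computed $D^JMf$.

For uncentered Euclidean balls, Lahti [La] showed that (B) implies Sobolev regularity of $Mf$. For uncentered cubes, Sobolev regularity is left open in [W], even for $f\in W^{1,1}$.

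**Continuity.** Since $M$ is not sublinear at the level of derivatives, continuity does not follow formally from (B).

- On $W^{1,1}$, continuity is known for $d=1$ [CMP, G], for radial functions and uncentered balls [CGM], and for centered balls in every dimension [Lo, Corollary 1.3].
- On BV, it is known for the uncentered operator on $\mathbb R$ [GK1] and for the operators on $\mathbb Z$ [CMP, Ma].

The centered operator on $BV(\mathbb R)$ is the last open case of the program of Carneiro, Madrid and Pierce; see [G] and [C, Question 14]. I know of no earlier BV continuity result in dimension $d\ge2$.

### New results

**Theorem 1.** *Let the norm be arbitrary, let $\Omega$ be open and let $f\in BV_{\rm loc}(\Omega)$. For $|D^cf|$-almost every $z$, the difference $\langle f\rangle_{B(z,2^{-k})}-\tilde f(z)$ is positive for infinitely many $k\in\mathbb N$ and negative for infinitely many $k\in\mathbb N$.*

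**Theorem 2.** *Let the norm be arbitrary and let $M$ be centered or uncentered. If $0\le f\in X$ and $Mf\in BV_{\rm loc}$, then $D^cMf=0$ and $|D^JMf|\le|D^Jf|$. If $M$ is uncentered, then also $D^JMf=0$.*

**Theorem 3.** *Let $M$ be the centered or uncentered maximal operator over Euclidean balls or over axis-parallel cubes. If (B) holds, then $M:X\to X$ is continuous.*

**Corollary 4.** *Let $d\ge1$.*

1. *The centered Hardy–Littlewood operator is continuous on $X$. In particular, $f_n\to f$ in $BV(\mathbb R^d)$ implies $\operatorname{var}(Mf_n-Mf)\to0$. Moreover $D^cMf=0$ for every $f\in X$, and $Mf\in W^{1,1}_{\rm loc}$ if $D^Jf=0$.*
2. *The uncentered cube operator maps $X$ into $W^{1,1}_{\rm loc}$, and $f\mapsto\nabla Mf$ is continuous from $X$ to $L^1$.*

The preprint [Lo] is used only to supply (B) in part 1 when $d\ge2$. For uncentered balls and centered cubes with $d\ge2$ we do not prove (B), so continuity in those two cases is conditional on it.

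### Method

We follow the strategy of Madrid [Ma]. After proving pointwise convergence of derivatives, he splits according to the reach of the optimal ball. Balls that stay where $f$ has little variation are handled by applying the boundedness theorem to a localized function. For the other balls it suffices to control one sign of the derivative, because the other sign is recovered by telescoping.

Lemma 9 and Section 6.3 carry out this splitting. The one-sign principle, applied to second differences, also drives the proof of Theorem 1. A further ingredient is an amplification argument in Section 6.2, which rules out concentration of the gradients along the jump set.

## 2. Preliminaries

Constants $C$, and those implicit in $\lesssim$, depend on $d$ and the norm, and in Sections 5 and 6 also on $C_0$. Distances are measured in $\|\cdot\|$.

Let $S_f$ be the set of non-Lebesgue points, $J_f$ the jump set, $f^\pm$ the traces, and $\tilde Df=\nabla f\,dx+D^cf$. We use these standard facts from [AFP, Chapter 3].

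**(F1) Poincaré inequality.** For a ball $B$ of radius $r$, $\int_B|f-\langle f\rangle_B|\lesssim r|Df|(B)$. If $f$ vanishes on a third of $B$, then $\int_B|f|\lesssim r|Df|(B)$.

**(F2) Structure.** We have $|Df|\ll\mathcal H^{d-1}$ and $\mathcal H^{d-1}(S_f\setminus J_f)=0$. Up to an $\mathcal H^{d-1}$-null set, $J_f$ is covered by countably many Lipschitz graphs, and $D^Jf=(f^+-f^-)\nu_f\,\mathcal H^{d-1}|_{J_f}$ with $\nu_f$ normal to $J_f$. The measure $\tilde Df$ vanishes on sets that are $\sigma$-finite for $\mathcal H^{d-1}$.

**(F3) Locality.** We have $\tilde Df=\tilde Dg$ on $\{\tilde f=\tilde g\}\setminus(S_f\cup S_g)$. In particular, $\nabla f=\nabla g$ a.e. on $\{f=g\}$, and $\tilde D(f_+)=1_{\{\tilde f>0\}}\tilde Df$, where $f_+=\max(f,0)$.

**(F4) Coarea.** We have $|Df|=\int|D1_{\{f>t\}}|\,dt$. If $E$ has finite perimeter, then $E$ has density $1/2$ at $|D1_E|$-almost every point.

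The function $z\mapsto\langle f\rangle_{B(z,r)}$ has gradient $Df(B(z,r))/|rK|$. Hence, for $f\in X$,
$$\operatorname{Lip}(M_{\ge\rho}f)\lesssim\rho^{-d}\operatorname{var}f,\qquad \|M_{\ge\rho}f\|_\infty\lesssim\rho^{1-d}\|f\|_q.\tag{2.1}$$

The next lemma is a consequence of the classical capacitary weak-type inequality. We include the usual boxing argument.

**Lemma 5.** *If $\sum_n\|h_n\|_X<\infty$, then $Mh_n\to0$ at $\mathcal H^{d-1}$-almost every point.*

*Proof.* For $d=1$ the convergence is uniform. For $d\ge2$, by Borel–Cantelli it suffices to prove the content bound $\mathcal H^{d-1}_\infty(\{Mh>t\})\lesssim t^{-1}\operatorname{var}h$. We may take $h\ge0$ and $M$ centered.

Choose $\lambda\in(t/4,t/2)$ so that $E=\{h>\lambda\}$ has perimeter at most $4t^{-1}\operatorname{var}h$. Suppose $\langle h\rangle_B>t$, where $B=B(z,r)$. If $|E\cap B|\le|B|/2$, then (F1) for $(h-\lambda)_+$ gives $r^{d-1}\lesssim t^{-1}|Dh|(B)$. Otherwise, since $|E|<\infty$, we can increase $r$ until $|E\cap B|=|B|/2$, and then (F1) gives $r^{d-1}\lesssim|D1_E|(B)$. The Vitali covering lemma finishes the proof. ∎

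## 3. Proof of Theorem 1

By localizing, and by considering $-f$, it suffices to prove the assertion about positive signs for compactly supported $f\in BV(\mathbb R^d)$. Put $r_k=2^{-k}$ and $A_kf(x)=\langle f\rangle_{B(x,r_k)}$. Write $\mu=|Df|$ and $Df=\nu\mu$.

Suppose the assertion fails. Then there are $k_0$ and a compact set $E$, disjoint from $S_f$, such that
$$|E|=0,\qquad\mu(E)>0,\qquad A_kf\le\tilde f\ \text{ on }E\text{ for all }k\ge k_0.$$
We will modify $f$ off a compact subset of $E$ of positive $\mu$-measure, without changing $Df$ on that subset. We then show that the modified function lies in $W^{1,1}$, which is a contradiction.

### Step 1. A blow-up lemma

The following is a variant of the blow-up analysis in [LW].

**Lemma 6.** *For $\mu$-almost every $z\in E$,*
$$\int_{B(z,4r_k)}(A_kf-f)_+=o\big(r_k\,\mu(B(z,8r_k))\big)\qquad(k\to\infty).$$

*Proof.* By Besicovitch differentiation we may assume that $z\in\operatorname{supp}\mu$ and that, with $\nu_0=\nu(z)$,
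$$\mu(B(z,r)\setminus E)+\int_{B(z,r)}|\nu-\nu_0|\,d\mu=o\big(\mu(B(z,r))\big).\tag{3.1}$$
On $8K$ define
$$u_k(y)=\frac{f(z+r_ky)-\langle f\rangle_{B(z,8r_k)}}{r_k^{1-d}\mu(B(z,8r_k))},$$
so that $|Du_k|(8K)=1$. On $7K$ put $w_k=(A_0u_k-u_k)_+$. We must show that $\int_{4K}w_k\to0$.

Every subsequence has a further subsequence along which $u_k\to u$ in $L^1(8K)$ and a.e., and $|Du_k|\rightharpoonup m$. By (3.1), $Du=\nu_0m$. Thus $u(y)=U(y\cdot\nu_0)$ with $U$ nondecreasing on $(-8h,8h)$, where $h=\sup_{y\in K}y\cdot\nu_0$. Likewise $A_0u(y)=V(y\cdot\nu_0)$ with $V$ nondecreasing and Lipschitz on $(-7h,7h)$. In $L^1(7K)$ and a.e., we have $w_k\to w=W(y\cdot\nu_0)$, where $W=(V-U)_+$.

On $E_k=(E-z)/r_k$, the function $u_k$ is approximately continuous and $A_0u_k\le\tilde u_k$. By (F3) and the inequality $|D^Jw_k|\le|D^Ju_k|$,
$$\big|Dw_k-1_{\{w_k>0\}}\nabla A_0u_k\,dy\big|(7K)\le|Du_k|(8K\setminus E_k)\to0.$$
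The gradients $\nabla A_0u_k$ are uniformly bounded. They converge a.e. to $\nabla A_0u$, because $m(\partial B(y,1))=0$ for a.e. $y$. Therefore $Dw=\chi\nabla A_0u\,dy$, where $\chi$ is a weak\* limit of $1_{\{w_k>0\}}$. Here $0\le\chi\le1$, and $\chi=1$ a.e. on $\{w>0\}$. So $W$ has a nondecreasing Lipschitz representative, with $W'=V'$ a.e. on $\{W>0\}$.

Suppose $W(t_0)>0$ for some $|t_0|<4h$. Then $W>0$ on $(t_0,7h)$, and there $U=V-W$ equals a constant $c$ a.e. By monotonicity $U\le c$ on $(-8h,7h)$. Hence $V\le c$ on $(t_0,6h)$, which forces $W=0$ there, a contradiction. So $w=0$ on $4K$. ∎

### Step 2. A set with uniform estimates

If $z\notin S_f$ and $\{f>t\}$ has density $1/2$ at $z$, then $t=\tilde f(z)$. By (F4), it follows that $\{f>\tilde f(z)\}$ has density $1/2$ at $\mu$-almost every $z\in E$. At such points, (F1) applies on small balls to both the positive and the negative part of $f-\tilde f(z)$.

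Combine this with (3.1), Lemma 6 and Egorov's theorem, and rescale by a power of 2. We obtain a compact $F\subset E$ with $\mu(F)>0$, and numbers $\varepsilon_k\to0$, such that for all $z\in F$, $k\ge0$ and $0<r\le9$:

- **(i)** $A_kf(z)\le\tilde f(z)$;
- **(ii)** $\int_{B(z,r)}|f-\tilde f(z)|\lesssim r\,\mu(B(z,r))$;
- **(iii)** $\nu(z)\cdot Df(B(z,r))\ge\frac12\mu(B(z,r))$;
- **(iv)** $\int_{B(z,4r_k)}(A_kf-f)_+\le\varepsilon_kr_k\,\mu(B(z,8r_k))$.

Put $\delta=\operatorname{dist}(\cdot,F)$. Below, $(e_k)_{k\ge0}$ denotes a nonnegative summable sequence that may change from line to line.

### Step 3. Smoothing off $F$

We use a splitting in the style of Marcinkiewicz and Stein–Zygmund; see [St, Chapters VI and VIII].

Take a Whitney cover of $F^c$ by boundedly overlapping balls $B_i$, with radii $\ell_i$ comparable to $\delta$ on $B_i$. Take a partition of unity $\psi_i\in C_c^\infty(B_i)$ with $|\nabla^m\psi_i|\lesssim\ell_i^{-m}$ for $m\le2$. Set
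$$g=\sum_i\langle f\rangle_{B_i}\psi_i,\qquad h_i=f-\langle f\rangle_{B_i}.$$
On $F^c$, which has full Lebesgue measure, $f-g=\sum h_i\psi_i$ and $\nabla^2g=-\sum h_i\nabla^2\psi_i$. By (F1), the first series converges absolutely in $BV(\mathbb R^d)$. Its terms are supported off $F$, so
$$g\in BV(\mathbb R^d),\qquad|Dg|(F)=\mu(F)>0.\tag{3.2}$$
Also by (F1), $\int_{F^c}\big(\delta^{-1}|f-g|+\delta|\nabla^2g|\big)<\infty$. Summing geometric series gives
$$r_k^{-1}\int_{\{\delta\le15r_k\}}|f-g|+r_k\int_{\{\delta>r_k\}}|\nabla^2g|\le e_k.\tag{3.3}$$

Define
$$b_k=r_k^{-1}\|A_kg-g\|_1,\qquad a_k=r_k^{-1}\int_{\{\delta\le2r_k\}}(A_kf-f)_+.$$
The sequence $b_k$ is bounded by $C\operatorname{var}g$. Since $A_kg-g$ has integral zero, one sign controls it:
$$b_k=2r_k^{-1}\int(A_kg-g)_+.$$
On $\{\delta>2r_k\}$, Taylor's formula and the symmetry of $K$ bound this integral by $Cr_k^2\int_{\{\delta>r_k\}}|\nabla^2g|$. On the complement we use
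$$(A_kg-g)_+\le(A_kf-f)_++|f-g|+A_k|f-g|.$$
With (3.3), this gives
$$b_k\le2a_k+e_k.\tag{3.4}$$

### Step 4. The $b_k$ control affine approximation

Let $P_k$ be the Fourier multiplier with symbol $\phi(r_k\xi)$, where $\phi\in C_c^\infty$ equals 1 near 0. Put $\Delta_j=P_j-P_{j-1}$.

The symbol $\omega$ of $A_0$ is smooth, and $\omega(\xi)\ne1$ for $\xi\ne0$. So $(\phi(\xi)-\phi(2\xi))/(\omega(\xi)-1)$ belongs to $C_c^\infty$. By scaling,
$$\|\nabla^m\Delta_jg\|_1\lesssim r_j^{1-m}b_j\qquad(j\ge1,\ m=0,1,2).\tag{3.5}$$

Define
$$\beta_k(x)=r_k^{-d-1}\min_{L\text{ affine}}\int_{B(x,12r_k)}|f-L|,\qquad\bar\beta_k=\int_{\{\delta\le3r_k\}}\beta_k(x)\,dx.$$
Write $f=(f-g)+(g-P_kg)+P_kg$, and apply Poincaré's inequality twice to the last term. Fubini's theorem gives
$$\bar\beta_k\lesssim r_k^{-1}\int_{\{\delta\le15r_k\}}|f-g|+r_k^{-1}\|g-P_kg\|_1+r_k\|\nabla^2P_kg\|_1.$$
Now $g-P_kg=\sum_{j>k}\Delta_jg$ and $P_kg=P_0g+\sum_{1\le j\le k}\Delta_jg$. So (3.3) and (3.5) yield
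$$\bar\beta_k\lesssim\sum_{j\ge0}2^{-|j-k|}b_j+e_k.\tag{3.6}$$

### Step 5. Affine approximation controls the $a_k$, with a small constant

For $j\ge0$ let
$$R_j=\{r_j<\delta\le2r_j\},\qquad R_j^*=\{r_j/2<\delta\le3r_j\},$$
$$\gamma_j(x)=r_j^{-d}\mu(B(x,r_j/4)),\qquad\bar\gamma_j=\int_{R_j^*}\gamma_j.$$
Then $\bar\gamma_j\lesssim\mu(\{r_j/4<\delta<4r_j\})$, so $\sum\bar\gamma_j<\infty$.

Fix $x\in R_j^*$ and a nearest point $z\in F$. For $0\le k\le j$ put $\theta_k=r_k^{-d}\mu(B(z,8r_k))$. We claim that
$$\theta_k\lesssim T_{k,j}(x):=\gamma_j(x)+\sum_{i=k}^j\beta_i(x).\tag{3.7}$$
Let $L_i$ be a minimizer for $\beta_i(x)$, with gradient $p_i$. The function $\zeta=r_k^{-1}\int_{8r_k}^{9r_k}1_{B(z,t)}\,dt$ vanishes off $B(x,12r_k)$, and $|\nabla\zeta|\lesssim r_k^{-1}$. By (iii) and integration by parts,
$$\tfrac12\mu(B(z,8r_k))\le\Big|\int\zeta\,dDf\Big|\le|p_k|\int\zeta+\int|f-L_k||\nabla\zeta|.$$
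Thus $\theta_k\lesssim|p_k|+\beta_k(x)$.

Every affine $L$ satisfies $|\nabla L|\lesssim r^{-d-1}\int_{B(x,r)}|L|$. Applied to $L_i-L_{i+1}$, this gives $|p_i-p_{i+1}|\lesssim\beta_i(x)+\beta_{i+1}(x)$. Applied to $L_j-\langle f\rangle_{B(x,r_j/4)}$ on $B(x,r_j/4)$, together with (F1), it gives $|p_j|\lesssim\beta_j(x)+\gamma_j(x)$. This proves (3.7).

We now estimate the average of $(A_kf-f)_+$ over $B(x,r_j/2)\subset B(z,4r_j)$ in two ways. By (i), for $y\in B(z,4r_j)$,
$$(A_kf-f)_+(y)\le|A_kf(y)-A_kf(z)|+|f(y)-\tilde f(z)|\le Cr_j\theta_k+|f(y)-\tilde f(z)|.$$
By (ii), the average is therefore $\lesssim r_j(\theta_k+\theta_j)$. By (iv), it is also $\lesssim2^{d(j-k)}\varepsilon_kr_k\theta_k$. Put $\alpha=1/(2d+2)$. Then (3.7) gives
$$r_k^{-1}\big\langle(A_kf-f)_+\big\rangle_{B(x,r_j/2)}\lesssim\min\{2^{k-j},2^{d(j-k)}\varepsilon_k\}\,T_{k,j}(x)\le\varepsilon_k^\alpha\,2^{-(j-k)/2}\,T_{k,j}(x).$$

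Integrate over $x\in R_j^*$. Since $B(y,r_j/2)\subset R_j^*$ for $y\in R_j$, we get
$$r_k^{-1}\int_{R_j}(A_kf-f)_+\lesssim\varepsilon_k^\alpha\,2^{-(j-k)/2}\Big(\bar\gamma_j+\sum_{i=k}^j\bar\beta_i\Big).$$
Summing over $j\ge k$ and using $|F|=0$,
$$a_k\lesssim\varepsilon_k^\alpha\sum_{i\ge k}2^{-(i-k)/2}\bar\beta_i+e_k.\tag{3.8}$$

### Step 6. Absorption

By (3.4), (3.6) and (3.8),
$$b_k\le C\varepsilon_k^\alpha\sum_{j\ge0}2^{-|j-k|/2}b_j+e_k.$$
Choose $k_1$ so that $C\varepsilon_k^\alpha\le1/12$ for $k\ge k_1$, and sum over $k_1\le k\le k_2$. Since $\sum_{n\in\mathbb Z}2^{-|n|/2}<6$, the terms with $j\in[k_1,k_2]$ contribute at most $\frac12\sum_{j=k_1}^{k_2}b_j$. The other $j$ contribute at most $C\sup_jb_j$, independently of $k_2$. Hence $\sum b_k<\infty$.

By (3.5), the series $P_0g+\sum_{j\ge1}\Delta_jg$ converges in $W^{1,1}$. So $g\in W^{1,1}$, which contradicts (3.2) because $|F|=0$. ∎

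## 4. Proof of Theorem 2

For the centered operator, the description of the jumps below is contained in [Lo]; see also [LW]. We give a short proof that covers both cases.

**Lemma 7.** *Let $0\le f\in X$. If $z\notin S_f$, then $Mf$ has approximate limit $Mf(z)$ at $z$, in the sense of density. If $z\in J_f$, its one-sided approximate limits are $\max\{f^\pm(z),Mf(z)\}$. Moreover $Mf(z)\ge\frac12(f^+(z)+f^-(z))$ on $J_f$, and in the uncentered case $Mf(z)\ge\max f^\pm(z)$.*

*Proof.* Let $H$ be the constant $\tilde f(z)$ in the first case. In the second, let $H$ equal $f^\pm(z)$ on the two half-spaces determined by $z$ and $\nu_f(z)$. Put $h=f-H$, so that $\langle|h|\rangle_{B(z,r)}\to0$. Put $m=Mf(z)$, which is finite.

Shrinking balls towards $z$ shows that $m\ge MH(z)$. In the uncentered case $MH(z)=\max H$, because each half-space contains a ball with $z$ on its boundary. In the centered case $MH(z)$ is the mean of the two values, and $MH\le MH(z)$ on the side with the lower value. In both cases $MH\le\max\{H,m\}$ a.e.

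We show that $Mf-\max\{H,m\}$ has approximate limit 0 at $z$. The lower bound holds because $Mf\ge f$ a.e. and $Mf$ is lower semicontinuous.

For the upper bound, fix $\varepsilon>0$. Choose $\rho$ so that $\langle|h|\rangle_{B(z,3r)}<3^{-d}\varepsilon$ for $r\le\rho$. Let $s<\rho$ be small, let $x\in B(z,s)$, and let $B$ be admissible for $x$, of radius $r$.

- If $r\ge\rho$, then $\langle f\rangle_B\le m+\varepsilon$ by (2.1).
- If $s\le r\le\rho$, then $B\subset B(z,3r)$, so $\langle f\rangle_B\le MH(x)+\varepsilon$.
- If $r\le s$, then $\langle f\rangle_B\le MH(x)+M(h1_{B(z,3s)})(x)$.

By the weak $(1,1)$ inequality, the last term exceeds $\varepsilon$ only on a set of measure $o(s^d)$. ∎

Now assume $Mf\in BV_{\rm loc}$. The assertions about $D^JMf$ follow from Lemma 7 and (F2).

The set $S_f\cup S_{Mf}$ is not charged by $D^cMf$. Outside it, $\widetilde{Mf}=Mf$ by Lemma 7, and at each point either $Mf=\tilde f$ or $Mf=M_{\ge1/n}f$ for some $n$. On $\{Mf=M_{\ge1/n}f\}$, the measure $D^cMf$ vanishes by (F3) and (2.1). On $\{Mf=\tilde f\}$ it equals $D^cf$ by (F3), and Theorem 1 gives $|D^cf|(\{Mf=\tilde f\})=0$. ∎

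## 5. Localization and optimal balls

From now on the norm is Euclidean or $\ell^\infty$, and (B) is assumed.

### 5.1. A local form of (B)

**Lemma 8.** *If $u\in BV(\mathbb R^d)$ is real-valued with compact support, then $\operatorname{var}Nu\le C_0\operatorname{var}u$.*

*Proof.* By truncation and lower semicontinuity of the variation, we may assume $|u|\le a$. Take any $R$ with $\operatorname{supp}u\subset RK$, and any $b$ smaller than the variation of $Nu$ in $RK$. For $T>8R$ put
$$u_T=\sum_{k\in\mathbb Z^d}u(\cdot-Tk),\qquad\varphi_n=(a+u_T)\,1_{[-(n+\frac12)T,\,(n+\frac12)T]^d}\ge0.$$
For $x\in RK$ and $|k|_\infty\le n$, we have $M_{\le T/8}\varphi_n(x+Tk)=a+N_{\le T/8}u(x)$. On balls of radius at least $T/8$, the averages of $|u|$ and $|u_T|$ are $\lesssim T^{-d}\|u\|_1$. Hence
$$|M\varphi_n(x+Tk)-a-Nu(x)|\lesssim T^{-d}\|u\|_1.$$
By lower semicontinuity we can fix $T$, independent of $n$, so that $M\varphi_n$ has variation greater than $b$ in each of the disjoint balls $Tk+RK$, $|k|_\infty\le n$. Then (B) gives
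$$(2n+1)^db\le C_0(2n+1)^d\operatorname{var}u+O(n^{d-1}).$$
Letting $n\to\infty$ gives $b\le C_0\operatorname{var}u$. Since $R$ and $b$ were arbitrary, the lemma follows. ∎

**Lemma 9.** *Let $0\le f\in X$, let $\Omega\subsetneq\mathbb R^d$ be open, and put*
$$G(f,\Omega)=\{x\in\Omega:Mf(x)=M_{\le\operatorname{dist}(x,\Omega^c)/50}f(x)\}.$$
*Then $\int_{G(f,\Omega)}|\nabla Mf|\lesssim|Df|(\Omega)$.*

*Proof.* Cover $\Omega$ by Whitney balls $B(x_i,\rho_i)$, with $\rho_i=\operatorname{dist}(x_i,\Omega^c)/40$, whose 18-fold dilates have bounded overlap. On $B(x_i,\rho_i)$ we have $\operatorname{dist}(x,\Omega^c)/50\le\rho_i$. By scaling, it therefore suffices to prove
$$\int_{K\cap\{Mf=M_{\le1}f\}}|\nabla Mf|\lesssim|Df|(18K).\tag{5.1}$$

Put
$$\omega=|K|^{-1}\int_{18K}|f-\langle f\rangle_{18K}|,\qquad c=\langle f\rangle_{18K}-4\omega.$$
Testing with $B(x,1)$ shows that $Mf-c\ge3\omega$ on $K$. Take cutoffs $\phi_1\in C_c^\infty(4K)$ and $\phi_2\in C_c^\infty(18K)$ with values in $[0,1]$, equal to 1 on $3K$ and $17K$ respectively. Define
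$$u=\phi_1(f-c)_+-\phi_2(c-f)_+.$$
Then $u=f-c$ on $3K$ and $u\le f-c$ on $17K$. By (F1), $\operatorname{var}u\lesssim|Df|(18K)$.

If $B$ is admissible for $x\in K$ and is not contained in $17K$, its radius is at least 8. In that case
$$\langle u\rangle_B\le|8K|^{-1}\int_{4K}(f-c)_+\le3\omega\le Mf(x)-c.$$
Thus $Nu\le Mf-c$ on $K$, with equality where $Mf=M_{\le1}f$. Now (F3) and Lemma 8 give (5.1). ∎

### 5.2. Derivatives at optimal balls

Let $0\le f\in X$. Call $x\notin S_f$ *regular* if both of the following hold.

- If $Mf(x)=\tilde f(x)$, then $\nabla Mf(x)=\nabla f(x)$.
- For each rational $\rho>0$ with $Mf(x)=M_{\ge\rho}f(x)$, the function $M_{\ge\rho}f$ is differentiable at $x$ with gradient $\nabla Mf(x)$.

Almost every point is regular, by (F3) and Rademacher's theorem. Considering a maximizing sequence of balls shows that a regular point satisfies at least one of:

- **(a)** $Mf(x)=\tilde f(x)$.
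- **(b)** Some admissible ball $B$ is *optimal*, meaning that $\langle f\rangle_B=Mf(x)$.
- **(c)** $Mf(x)=M_{\ge\rho}f(x)$ for all $\rho$. In this case $\nabla Mf(x)=0$ by (2.1).

We need a BV version of Luiro's derivative formula [Lu]. Let $B=B(z,r)$ be optimal at a regular point $x$. Given a *motion* $(\dot z,\dot r)\in\mathbb R^d\times\mathbb R$, put
$$B^t=B(z+t\dot z,r+t\dot r),\qquad w(y)=\dot z+\dot r(y-z)/r.$$
Fix $e\in\mathbb R^d$. Along those $t\to0$ for which $B^t$ is admissible for $x+te$, regularity gives
$$\langle f\rangle_{B^t}-\langle f\rangle_B\le t\,e\cdot\nabla Mf(x)+o(|t|).\tag{5.2}$$

For smooth $\varphi$ we have $\frac d{dt}\langle\varphi\rangle_{B^t}=\langle w_t\cdot\nabla\varphi\rangle_{B^t}$, where $w_t=w\circ(\mathrm{id}+tw)^{-1}=w+O(t)$. Apply this to the mollifications $f^\eta$ of $f$. The function $w\cdot\nabla f^\eta$ differs in $L^1$ by $O(\eta)$ from the mollification of the measure $\kappa=w\cdot Df$. Integrating in $t$ and letting $\eta\to0$ gives
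$$\Big|\frac{\langle f\rangle_{B^t}-\langle f\rangle_B}t-\frac{\kappa(B)}{|B|}\Big|\le\frac{|\kappa|\big(\{\operatorname{dist}(\cdot,\partial B)\le(\|\dot z\|+|\dot r|)|t|\}\big)}{|B|}+O(|t|).$$
If $B^t$ is admissible for $x+te$ for all small $t$ of both signs, we conclude from (5.2) that
$$\Big|e\cdot\nabla Mf(x)-\frac{(w\cdot Df)(B)}{|B|}\Big|\le\frac{|w\cdot Df|(\partial B)}{|B|}.\tag{5.3}$$

The translation $(e,0)$ is always allowed. Hence, for every $p\in\mathbb R^d$,
$$|\nabla Mf(x)-p|\le|Df-p\,dy|(\overline B)/|B|.\tag{5.4}$$
The motion $(e,\|e\|)$ is allowed for $t>0$, and it satisfies $B^t\supset B$. So (5.2) also gives
$$|\nabla Mf(x)|\lesssim\langle f\rangle_B/r.\tag{5.5}$$

The next lemma removes the boundary term in (5.3).

**Lemma 10.** *There is a Lebesgue null set $Z$, depending on $f$, with the following property. If $x\notin Z$, $B=B(z,r)$ is admissible for $x$, and $e\in\mathbb R^d$, then some motion $(\dot z,\dot r)$ satisfies:*

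1. *$|w\cdot Df|(\partial B)=0$.*
2. *If $B(z',r')$ is admissible for $x$ and $(z',r')$ is close enough to $(z,r)$, then $B(z'+t\dot z,r'+t\dot r)$ is admissible for $x+te$ for all small $|t|$.*

*Proof.* *Euclidean balls, $d\ge2$.* Distinct spheres meet in $\mathcal H^{d-1}$-null sets, so $|Df|$ charges only countably many spheres. Let $Z$ consist of these spheres and their centers. If $\partial B$ is not charged, use $(e,0)$. If it is charged, then $x\ne z$ and $x\notin\partial B$. So the operator is uncentered and $x\in B$, and we use $(0,0)$.

*Cubes, including $d=1$.* Let $A$ be the countable set of those $a$ with $|Df|(\{y_i=a\})>0$ for some $i$. In the space of triples $(x,z,r)$, consider the hyperplanes
$$z_i\pm r=a\quad(a\in A),\qquad z_i\pm r=x_i,\qquad z_i=x_i.$$
Project every finite intersection of them to the $x$-space. Let $Z$ be the union of those projections that are proper affine subspaces.

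Given $x\notin Z$, intersect the finitely many hyperplanes that contain $(x,z,r)$. This intersection projects onto $\mathbb R^d$, so some vector $(e,\dot z,\dot r)$ is parallel to it.

The affine functions defining the admissibility constraints active at $(x,z,r)$ are constant in this direction. The other constraints remain strict nearby. This gives property 2. On a charged face $\{y_i=z_i\pm r\}$ we have $w_i=\dot z_i\pm\dot r=0$, while $Df$ is normal to the face by (F2). This gives property 1. ∎

## 6. Proof of Theorem 3

Let $f_n\to f$ in $X$. Since $|Mf_n-Mf|\le M(f_n-f)$, we have $Mf_n\to Mf$ in $L^q$. It suffices to prove that $\operatorname{var}(Mf_n-Mf)\to0$ along a subsequence, so we assume $\sum\|f_n-f\|_X<\infty$. By Lemma 5,
$$M(f_n-f)\to0\qquad\mathcal H^{d-1}\text{-a.e.}\tag{6.1}$$

### 6.1. Singular parts and pointwise convergence

Orient the countably rectifiable set $J=J_f\cup\bigcup_nJ_{f_n}$. The traces on $J$ satisfy $|f_n^\pm-f^\pm|\le2M(f_n-f)\to0$ almost everywhere for $\mathcal H^{d-1}$. Also $f_n^+-f_n^-\to f^+-f^-$ in $L^1(\mathcal H^{d-1}|_J)$.

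Suppose that, for almost every $z\in J$, the functions $\Phi_n(z,\cdot)$ are 1-Lipschitz and converge pointwise to $\Phi(z,\cdot)$. Generalized dominated convergence then gives
$$\Phi_n(z,f_n^+)-\Phi_n(z,f_n^-)\to\Phi(z,f^+)-\Phi(z,f^-)\quad\text{in }L^1(\mathcal H^{d-1}|_J).\tag{6.2}$$

**Reduction to nonnegative functions.** Taking $\Phi_n(z,t)=|t|$ gives $D^J|f_n|\to D^J|f|$ in total variation. By (F3), $\tilde D|f_n|=\operatorname{sgn}(\tilde f_n)\tilde Df_n$, and $|\tilde Df|(\{\tilde f=0\})=0$. So (6.1) and dominated convergence give $\tilde D|f_n|\to\tilde D|f|$. Thus $|f_n|\to|f|$ in $X$. Passing to a further subsequence, we may assume that $f_n,f\ge0$ and that $\sum\|f_n-f\|_X<\infty$ still holds.

**Singular parts.** By Lemma 7 and (6.2) with $\Phi_n(z,t)=\max\{t,Mf_n(z)\}$, we have $D^JMf_n\to D^JMf$ in total variation. The Cantor parts vanish by Theorem 2.

It remains to show that $\nabla Mf_n\to\nabla Mf$ in $L^1$. By Vitali's theorem, we need convergence almost everywhere, local uniform integrability, and uniformly small tails.

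**Convergence almost everywhere.** Almost every $x$ lies outside $Z$, is regular for $f$ and all $f_n$, and satisfies (6.1) together with
$$\nabla f_n(x)\to\nabla f(x),\qquad\sup_{r>0}\frac{|D(f_n-f)|(B(x,r))}{r^d}\to0,\qquad|Df-\nabla f(x)\,dy|(B(x,r))=o(r^d).$$
The middle statement follows from the weak $(1,1)$ inequality and Borel–Cantelli. Fix such an $x$. Every subsequence has a further subsequence of one of three types.

1. *Case (a) holds for all $f_n$, or there are optimal balls with radii tending to $0$.* Then $Mf(x)=\lim Mf_n(x)=\tilde f(x)$, so $\nabla Mf(x)=\nabla f(x)$. Regularity, or (5.4) with $p=\nabla f(x)$, gives $\nabla Mf_n(x)\to\nabla f(x)$.

2. *Case (c) holds for all $f_n$, or there are optimal balls with radii tending to $\infty$.* Then (c) holds for $f$, and (2.1) gives $\nabla Mf_n(x)\to0=\nabla Mf(x)$.

3. *There are optimal balls $B_n$ converging to a ball $B$.* Then $B$ is optimal for $f$. Given $e$, apply (5.3) to $(f,B)$ and to $(f_n,B_n)$, with the motion from Lemma 10. The corresponding fields satisfy $w_n\cdot Df_n\to w\cdot Df$ in total variation on bounded sets. Since $|w\cdot Df|(\partial B)=0$, the boundary terms tend to zero and the main terms converge. So $e\cdot\nabla Mf_n(x)\to e\cdot\nabla Mf(x)$.

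Hence $\nabla Mf_n\to\nabla Mf$ almost everywhere.

### 6.2. Local uniform integrability

Suppose uniform integrability fails on a compact set $Q$. After passing to a subsequence, the integrals of $|\nabla Mf_n|$ over $Q\cap\{|\nabla Mf_n|>2^n\}$ are bounded below by a positive constant. Put
$$E_n=\{x\in Q\text{ regular for }f_n:\ |\nabla Mf_n(x)|>2^n,\ Mf_n(x)>\tilde f_n(x)\},$$
and $\sigma_n=1_{E_n}|\nabla Mf_n|\,dx$. On $\{Mf_n=\tilde f_n\}$ we have $\nabla Mf_n=\nabla f_n$ a.e., and the $\nabla f_n$ are uniformly integrable. So the masses of $\sigma_n$ stay bounded below for large $n$, and they are bounded above by (B). Along a subsequence, $\sigma_n\rightharpoonup\sigma\ne0$. We show in two steps that $\sigma=0$.

**Step 1: $\sigma\le C|D^Jf|$.**

Each $x\in E_n$ has an optimal ball $B_{n,x}$, of radius $r_{n,x}$. By (5.4), $2^n|B_{n,x}|<|Df_n|(\overline{B_{n,x}})$. Hence
$$\sup_{x\in E_n}r_{n,x}\to0.\tag{6.3}$$
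By Vitali's covering lemma, the open sets $\Omega_n=\bigcup_{x\in E_n}B(x,50r_{n,x})$ have measure $O(2^{-n})$. So Lebesgue-almost every point lies in only finitely many $\Omega_n$.

The same holds for $|D^cf|$-almost every $z$. Indeed, by Theorem 1 and (6.1) we may assume that $z\notin S_f$, that $Mf(z)>\tilde f(z)$, and that $M(f_n-f)(z)\to0$. Suppose $z\in B(x_n,50r_{n,x_n})$ with $x_n\in E_n$, for infinitely many $n$. Then $B_{n,x_n}\subset B(z,52r_{n,x_n})$, so along these $n$ we have $Mf_n(x_n)\to\tilde f(z)$. On the other hand, (2.1) gives
$$Mf_n(x_n)\ge M_{\ge\rho}f_n(x_n)\to M_{\ge\rho}f(z)\qquad\text{for every }\rho>0.$$
Thus $Mf(z)\le\tilde f(z)$, a contradiction. We conclude that $|\tilde Df|(\Omega_n)\to0$.

Let $V'\Subset V$ be open sets. For large $n$, (6.3) gives $E_n\cap V'\subset G(f_n,\Omega_n\cap V)$. By Lemma 9,
$$\sigma(V')\le\liminf\sigma_n(V')\lesssim\limsup|Df_n|(\Omega_n\cap V)\le|D^Jf|(V).$$
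Regularity of the measures completes Step 1.

**Step 2: $\sigma(\Gamma)=0$ for every compact subset $\Gamma$ of a Lipschitz graph** (a point, if $d=1$).

We take a near-maximizer for the variation of the maximal function close to $\Gamma$. In a much thinner neighborhood of $\Gamma$ we insert a slightly raised copy of $f_n$. This will gain an additional $\sigma(\Gamma)$.

Let $U_s=\{\operatorname{dist}(\cdot,\Gamma)<s\}$. Take Lipschitz cutoffs $1_{U_s}\le\chi_s\le1_{U_{2s}}$ with $|\nabla\chi_s|\lesssim1/s$. Lines in the vertical direction of the graph meet $U_{2s}$ in length $O(s)$. For $d\ge2$ and $h\in X$, the essential supremum of $|h|$ on almost every such line is at most the variation of $h$ on that line. Hence $\int_{U_{2s}}|h|\le C_\Gamma s\|h\|_X$, an estimate that is trivial for $d=1$. Enlarging $C_\Gamma$, we obtain for $0<s\le1$
$$\|\chi_sh\|_X+s^{-1}\|\chi_sh\|_1\le C_\Gamma\|h\|_X,\qquad\|\chi_s\|_X+s^{-1}\|\chi_s\|_1\le C_\Gamma.\tag{6.4}$$
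There is also $L\ge1$, independent of $s$, such that $\langle\chi_s\rangle_B\le1/2$ for every ball $B$ of radius at least $Ls$.

Define
$$\Theta(\varepsilon)=\sup\{|DMg|(U_\varepsilon\setminus\Gamma):0\le g\in X,\ \|g-f\|_X<\varepsilon\},\qquad\Theta=\lim_{\varepsilon\downarrow0}\Theta(\varepsilon).$$
The function $\Theta(\varepsilon)$ is nondecreasing, and it is finite by (B).

Fix $\varepsilon\in(0,1)$ and put $\tau=\varepsilon/(3C_\Gamma)$. Choose $g_m\ge0$ with $\sum\|g_m-f\|_X<\infty$ and $\liminf|DMg_m|(U_\varepsilon\setminus\Gamma)\ge\Theta$. By Step 1, $\sigma\ll\mathcal H^{d-1}$, so Lemma 5 gives $M(g_m-f)\to0$ at $\sigma$-almost every point. Therefore some $g=g_m$ satisfies
$$(1+C_\Gamma)\|g-f\|_X<\varepsilon/3,\qquad|DMg|(U_\varepsilon\setminus\Gamma)>\Theta-\varepsilon,\qquad\sigma(\{M(g-f)\ge\tau/4\})<\varepsilon.$$
Choose $s_0<\varepsilon$ so that $V=U_\varepsilon\setminus\overline{U_{s_0}}$ still satisfies $|DMg|(V)>\Theta-\varepsilon$. For $s<s_0/(12L)$ put
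$$u_n=\chi_{3Ls}f_n+(1-\chi_{3Ls})g+\tau\chi_s\ge0.$$
By (6.4), $\|u_n-f\|_X<\varepsilon$ for large $n$.

*The variation in $V$ is retained.* The difference $u_n-g$ vanishes off $U_{s_0/2}$ and has $L^1$ norm $O(s)$, uniformly in $n$. Hence $|Mu_n-Mg|=O(s\,s_0^{-d})$ on $V$. By lower semicontinuity we can fix $s$ so small that
$$|DMu_n|(V)>\Theta-\varepsilon\qquad\text{for all }n.\tag{6.5}$$

*The concentration near $\Gamma$ is added.* The set
$$W=U_{s/2}\cap\{M_{\ge Ls}(g-f)<\tau/4\}$$
is open and disjoint from $V$, and $\sigma(W)\ge\sigma(\Gamma)-\varepsilon$. By (2.1), $M_{\ge Ls}(g-f_n)<\tau/2$ on $W$ for large $n$. Let $B$ be admissible for $x\in W$.

- If its radius is at most $Ls$, then $B\subset U_{3Ls}$, where $u_n\le f_n+\tau$.
- Otherwise $\langle u_n\rangle_B\le\langle f_n\rangle_B+\langle|g-f_n|\rangle_B+\tau\langle\chi_s\rangle_B\le\langle f_n\rangle_B+\tau$.

Thus $Mu_n\le Mf_n+\tau$ on $W$. For large $n$ and $x\in E_n\cap W$, (6.3) shows that $B_{n,x}\subset U_s$, where $u_n=f_n+\tau$. So $Mu_n=Mf_n+\tau$ on $E_n\cap W$. By (F3), and because $|\Gamma|=0$,
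$$|DMu_n|(W\setminus\Gamma)\ge\sigma_n(W).\tag{6.6}$$

Add (6.5) and (6.6), and let $n\to\infty$. This gives
$$\Theta(\varepsilon)\ge\Theta+\sigma(\Gamma)-2\varepsilon.$$
Letting $\varepsilon\to0$ gives $\sigma(\Gamma)=0$.

By (F2), Steps 1 and 2 imply $\sigma=0$. This contradiction proves local uniform integrability.

### 6.3. The tails

Let $\Omega=\{\|x\|>R\}$. By Lemma 9, the set $G(f_n,\Omega)$ contributes at most $C|Df_n|(\Omega)$ to $\int|\nabla Mf_n|$. Now let $x$ be a regular point outside this set, with $\|x\|>2R$ and $\nabla Mf_n(x)\ne0$. Then $x$ has an optimal ball of radius $r\ge\|x\|/100$.

**The case $d\ge2$.** At such points, (5.5) gives $|\nabla Mf_n(x)|\lesssim\int f_n(y)(\|x\|+\|y\|)^{-d-1}dy$. Therefore
$$\int_{\|x\|>2R}|\nabla Mf_n|\lesssim|Df_n|(\Omega)+\int\frac{f_n(y)}{R+\|y\|}\,dy.$$
Hardy's inequality states that $\int|h(y)|\,\|y\|^{-1}dy\lesssim\operatorname{var}h$ for $h\in X$. So the right side converges as $n\to\infty$ to the same expression for $f$, and that expression tends to 0 as $R\to\infty$.

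**The case $d=1$.** By symmetry it suffices to treat $I=(2R,\infty)$. As in [Ma], we estimate only the increasing part. If $(a,b)$ is the optimal interval at $x$, we claim that
$$(Mf_n)'(x)\le|Df_n|([x,b])/r.\tag{6.7}$$
In the centered case, apply (5.2) with $e=-1$ and $B^t=(a,b-2t)$, $t>0$. This gives $(Mf_n)'(x)\le(f_n(b-)-Mf_n(x))/r$, and (6.7) follows from $Mf_n(x)\ge\tilde f_n(x)$. In the uncentered case with $x>a$, the choice $B^t=(a,b)$ gives $(Mf_n)'(x)\le0$. If $x=a$, use (5.4).

Since $b\le102r$, (6.7) gives $(Mf_n)'(x)\lesssim\int_{[x,\infty)}y^{-1}\,d|Df_n|(y)$. Integrate over $I$, add the contribution of $G(f_n,\Omega)$, and use Theorem 2 for the singular part. We obtain $(DMf_n)_+(I)\lesssim|Df_n|(\Omega)$. Consequently
$$|DMf_n|(I)=2(DMf_n)_+(I)-DMf_n(I)\le C|Df_n|(\Omega)+|DMf|(I)+2\|f_n-f\|_\infty.$$

In all dimensions, then,
$$\lim_{R\to\infty}\limsup_{n\to\infty}\int_{\|x\|>2R}|\nabla Mf_n|=0.$$
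This completes the proof of Theorem 3. ∎

Corollary 4 follows from Theorems 2 and 3, applied with the cases of (B) listed in Section 1.

**Remark (pointwise variation).** For $d=1$ the question is often posed for the pointwise variation, and the answer is the same. By Lemma 7, $Mf(x)$ is at every point the smaller of its two one-sided essential limits. Hence $Mf_n-Mf$ lies everywhere between its own one-sided essential limits. Its pointwise variation therefore equals $\operatorname{var}(Mf_n-Mf)$, by [AFP, Theorem 3.28].
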